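\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathfrak u}
\newcommand{\Sol}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\Ban}{\mathfrak B}

\title{Semiflow selection without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona and Kapitanski proved that a measurable family of trajectories, invariant under shifts and splicing, contains a semiflow if its integral funnels are compact. We remove the compactness. It is enough that the funnels be closed and that solutions cannot leave a point arbitrarily fast. If the set of solutions is Borel and there is no blow-up, the semiflow can be chosen universally measurable. Closedness alone does not suffice: we construct a weakly measurable system with closed funnels, in a compact subset of $\R^3$, that contains no semiflow at all. We give applications to equations in Banach spaces and to weak solutions of the Euler equations.
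\end{abstract}

\noindent\textit{Keywords:} semiflows, selection theorems, non-uniqueness, integral funnels

\section{Introduction}

This paper grew out of a question about the semiflow selection theorem of J.~E.~Cardona and L.~Kapitanski \cite[Theorem 1]{CK}: how much of its compactness hypothesis is needed?

Let $X$ be a Polish space. For $x\in X$, let the funnel $S(x)$ be a set of continuous paths starting at $x$, such as the solutions of an autonomous equation without uniqueness. Suppose that shifts and splicings of solutions are solutions. A \emph{semiflow selection} is a choice of paths $\U(\cdot,x)\in S(x)$ with
\begin{equation}\label{sg}
\U(t,\U(s,x))=\U(s+t,x),\qquad s,t\ge0 .
\end{equation}
The theorem of \cite{CK} gives a Borel semiflow selection when $S$ is measurable and all funnels are non-empty and compact. Its proof adapts the successive optimization of N.~V.~Krylov \cite{Kr}, and compactness is what makes the extrema exist. The later versions known to us treat non-autonomous problems \cite{CK2} or other spaces of trajectories \cite{BFH1,BFH2,Ba}; see also the recent account \cite{Fe}. All of them keep the compactness. In fluid dynamics it is obtained by enlarging the class of weak solutions to a class of dissipative solutions.

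\medskip
In Section~\ref{sec:semi} we prove that a semiflow selection exists whenever the funnels are closed and solutions cannot leave a point arbitrarily fast. No compactness, measurability, or growth bound is assumed. If, in addition, the set of solutions is Borel and there is no blow-up, the selection can be made universally measurable. All these assumptions follow from those of \cite{CK}.

\medskip
The theorem of Kuratowski and Ryll-Nardzewski \cite{KR} gives a measurable selection of any weakly measurable map with non-empty closed values. The best statement one could hope for is that the same hypotheses give a semiflow. In Section~\ref{sec:counter} we disprove this, even for compact $X$ and non-measurable selections. By the Arzel\`a--Ascoli theorem, a funnel is compact when it is closed, equicontinuous, and pointwise relatively compact. Our results show that, for the existence of a semiflow, the third condition is superfluous, while neither of the first two can simply be dropped.

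\medskip
Under our assumptions a Borel selection need not exist (Section~\ref{sec:borel}), so for compact funnels the Borel conclusion of \cite{CK} remains the finer one. We leave open whether it can be recovered from the measurability hypothesis of \cite{CK} without compactness, and whether blow-up can be allowed in our measurable statement.

\medskip
The proof divides $X$ into cells, each carrying a Lyapunov function that serves as a clock. Inside a cell we minimize quantities with values in well-ordered sets, so that the minima exist without compactness. Successive minimization, and the Laplace transforms that break the last ties, come from \cite{Kr,CK}. The use of integer codes is that of the Jankov--von Neumann theorem, see \cite{Ke}. The cells resemble the cone-shaped neighborhoods of A.~Bressan \cite{Br} and the ordered patches of \cite{AB}. In discrete time, the axiom of choice was used to merge trajectories into a stationary policy by D.~P.~Bertsekas and S.~E.~Shreve \cite{BS}.

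\medskip
Section~\ref{sec:ex} treats equations with continuous nonlinearities in Banach spaces, and weak solutions of the incompressible Euler equations.

\section{Semiflow selection}\label{sec:semi}

\subsection{Setting and statement}

\begin{itemize}
\item[--] $X$ is a separable complete metric space, with metric $\rho\le1$.
\item[--] $\Omega=C([0,\infty)\to X)$ has the topology of locally uniform convergence.
\item[--] $\theta_sw=w(s+\cdot)$. If $v(0)=w(s)$, the spliced path $w\bowtie_s v$ equals $w(t)$ for $t\le s$ and $v(t-s)$ for $t\ge s$.
\item[--] $S(x)$ is a possibly empty set of paths in $\Omega$ starting at $x$. Elements of $\Sol=\bigcup_xS(x)$ are \emph{solutions}, and $X_S=\{x:S(x)\ne\emptyset\}$.
\item[--] An \emph{arc} is the restriction of a solution to an interval $[0,t]$, $t\ge0$. A \emph{rest point} is a point at which the constant path is a solution.
\item[--] A path $w$ \emph{starts into} $A\subset X$ if $w(t)\in A$ for all small $t>0$.
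\end{itemize}

\noindent{\bf Properties of $S$.} The numbering follows \cite{CK}, where {\bf S1} is compactness of the funnels and {\bf S2} says that $\{x:S(x)\cap K\neq\emptyset\}$ is Borel for closed $K$.
\begin{description}
\item[S1a] Every $S(x)$ is closed in $\Omega$.
\item[S1b] (No jumps.) Let $w_n\in S(x)$, and let $s_n\le t_n$ be bounded sequences with $t_n-s_n\to0$. If $w_n(s_n)\to y$, then $w_n(t_n)\to y$.
\item[S1c] (No blow-up.) If $T<\infty$ and $\gamma:[0,T)\to X$ is an arc on every $[0,t]$, $t<T$, then $\gamma(t)$ converges as $t\to T$.
\item[S2a] $\Sol$ is a Borel subset of $\Omega$.
\item[S3] If $w\in S(x)$, then $\theta_sw\in S(w(s))$.
\item[S4] If $w\in S(x)$ and $v\in S(w(s))$, then $w\bowtie_sv\in S(x)$.
\end{description}

\begin{theorem}\label{main}
Let $S$ satisfy {\bf S1a}, {\bf S1b}, {\bf S3} and {\bf S4}.
\begin{enumerate}
\item[(a)] There is a selection $\U(\cdot,x)\in S(x)$ that satisfies \eqref{sg} for all $x\in X_S$.
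\item[(b)] If {\bf S1c} and {\bf S2a} hold as well, then $\U$ can be chosen so that $x\mapsto\U(\cdot,x)$ is a universally measurable map $X_S\to\Omega$.
\end{enumerate}
\end{theorem}

If each funnel is equicontinuous on bounded time intervals, then {\bf S1b} and {\bf S1c} hold. Thus {\bf S1} implies {\bf S1a}--{\bf S1c}. Also, {\bf S1a} and {\bf S2} imply {\bf S2a}, since a measurable map with closed values has a Borel graph.

\medskip
For the rest of this section we assume {\bf S1a}, {\bf S1b}, {\bf S3} and {\bf S4}. Then pieces and concatenations of arcs are arcs, and a path in $\Omega$ which is an arc on every $[0,t]$ is a solution. We carry out the constructions in two versions: the \emph{general case}, used for (a), and the \emph{Borel case}, which assumes {\bf S2a} and is used for (b). The latter needs three standard facts about Polish spaces.
\begin{description}
\item[D1] Disjoint analytic sets are separated by a Borel set. An analytic set covered by countably many coanalytic sets $A_n$ is covered by Borel sets $B_n\subset A_n$ \cite[14.7, 28.5]{Ke}.
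\item[D2] Given countably many Borel subsets of $Y$, there are Borel \emph{codes} $e_j:Y\to\N$, $j\in\N$, which include the indicators of these sets and have the following property. If each sequence $(e_j(y_n))_n$ is eventually constant, then $y_n$ converges to a point $y$, and the $e_j(y)$ are the eventual values. (Pass to a finer zero-dimensional Polish topology in which the sets are clopen, and embed $Y$ as a closed subset of $\N^\N$; see \cite[Section 13.A and 7.8]{Ke}.)
\item[D3] If $\Sigma_\mu$ is the completion of the Borel $\sigma$-algebra of $X$ for a probability measure $\mu$, then sets in $\Sigma_\mu\otimes\mathcal B_Y$ project to sets in $\Sigma_\mu$ \cite[III.23]{CV}. Analytic sets are universally measurable, and so are compositions of universally measurable maps.
\end{description}
In the general case, every code $e_j(y)$ will be the ordinal rank of $y$ in a fixed well-ordering of $Y$. A sequence with eventually constant codes is then itself eventually constant.

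\subsection{Cells}

Fix a countable dense set $Q\subset X$. Below, $U$ runs through the open balls with centers in $Q$ and rational radii, $z\in Q$, and $m\ge1$ is an integer. A \emph{track} is a continuous map $\gamma:[0,T]\to X$, $T>0$, which is an arc on $[0,t]$ for every $t<T$.

\begin{lemma}\label{gauges}
There are functions $h_U:U\to[0,\infty]$ and $g_{z,m}:X\to[0,\infty]$, Borel in the Borel case, with the following properties.
\begin{enumerate}
\item[(i)] $h_U(w(t))+t$ is non-increasing along every arc in $U$.
\item[(ii)] $g_{z,m}\ge\rho(\cdot,z)$, and $g_{z,m}(w(t))-mt$ is non-increasing along every arc.
\item[(iii)] For every track $\gamma$, $t_0\in[0,T]$ and $k\ge1$, there are $z,m$ such that $g_{z,m}(\gamma(t))\le1/k$ for all $t<T$ in a neighborhood of $t_0$.
\item[(iv)] If, moreover, the stopped path $\gamma(\cdot\wedge t_0)$ is not a solution, there are $U\ni\gamma(t_0)$ and $M\in\N$ such that $h_U(\gamma(t))\le M$ for all $t<T$ in a neighborhood of $t_0$.
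\end{enumerate}
\end{lemma}

\begin{proof}
Step 1. Both families are value functions
\[
V(y)=\sup\{\varphi(y')+\lambda t:\ \text{an arc in $W$ of duration $t$ leads from $y$ to $y'$}\},
\]
where $y'=y$, $t=0$ is always admitted. For $h_U$ take $W=U$, $\varphi=0$, $\lambda=1$. For $g_{z,m}$ take $W=X$, $\varphi=\rho(\cdot,z)$, $\lambda=-m$. Concatenation of arcs gives (i) and (ii).

Let $y=\gamma(t_0)$. There is $\delta>0$ such that $\rho(v(s),y)\le1/(2k)$ whenever $t<T$, $|t-t_0|<\delta$, $v\in S(\gamma(t))$ and $s\le\delta$. Otherwise a sequence of solutions $\gamma\bowtie_{t_n}v_n\in S(\gamma(0))$ would violate {\bf S1b}. Taking $\rho(z,y)\le1/(2k)$ and $m\ge1/\delta$ gives (iii).

If the conclusion of (iv) fails, there are $t_n\to t_0$, $t_n<T$, and $v_n\in S(\gamma(t_n))$ staying within $1/n$ of $y$ on $[0,n]$. Then $\gamma\bowtie_{t_n}v_n\to\gamma(\cdot\wedge t_0)$, and the limit is a solution by {\bf S1a}.

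\medskip
Step 2. In the Borel case the sets $\{V\le q\}$ are coanalytic, and we replace each $V$ by a Borel function. Extend tracks by constants to elements of $\Omega$. The triples $(\gamma,T,t_0)$ in (iii) form an analytic set, and so do those in (iv). For fixed $k$, statement (iii) says that the first set is covered by countably many coanalytic sets, indexed by $z$, $m$ and the rational radius of the neighborhood. Statement (iv) has the same form. By {\bf D1}, shrink the covering sets to Borel sets that still cover. The points $\gamma(t)$ arising from one of these smaller sets form an analytic set. We thus obtain, for each $V$, analytic sets $N_q\subset\{V\le q\}$, $q\in\Q$, such that (iii) and (iv) remain true for any functions $\widehat V$ with $\widehat V\le q$ on $N_q$.

Define an analytic preorder on $W\times\R$: put $(y',p')\preceq(y,p)$ if $p\le p'+\lambda t$ for some $t$ such that $(y',t)$ is admitted in the definition of $V(y)$. Let $N^*$ be the analytic set of points that lie below a point of $\bigcup_qN_q\times\{q\}$. It is disjoint from $B_0=\{(y,p):p<\varphi(y)\}$. If $B_i$ is Borel and disjoint from $N^*$, its upward closure is analytic and disjoint from $N^*$, and so lies in a Borel set $B_{i+1}$ disjoint from $N^*$. The union $B$ of the $B_i$ is Borel and upward closed. The function $\widehat V(y)=\sup\{p\in\Q:(y,p)\in B\}$ is Borel, is at least $\varphi$, is at most $q$ on $N_q$, and has the required monotonicity along arcs.
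\end{proof}

Take $U,z,m$ and rationals $a$ and $r\in(0,1]$ with $\{\rho(\cdot,z)\le r\}\subset U$. Put
\[
D=\{y\in U:\ g_{z,m}(y)+m\,(h_U(y)-a)<r\},\qquad E=\{y\in U:\ h_U(y)\le a\}.
\]
We call $C=D\setminus E$ a \emph{cell}, $U$ its \emph{ball}, $D$ and $E$ its \emph{gates}, and $H=h_U-a$ its \emph{clock}. There are countably many cells. By (i) and (ii), an arc in $U$ cannot leave a gate. We call a set $R$ \emph{convex in $U$} if $\overline R\subset U$ and every arc in $U$ with both ends in $R$ lies in $R$.

\begin{lemma}\label{cells}
\begin{enumerate}
\item[(a)] A cell $C$ is convex in its ball $U$, and $0<H<1$ on $C$. No arc in $U$ with positive duration and equal ends meets $C$. In particular, $C$ contains no rest point.
\item[(b)] If $R$ is convex in $U$ and $\gamma$ is a track, then $\{t<T:\gamma(t)\in R\}$ is a finite union of intervals, possibly degenerate.
\item[(c)] If $\gamma$ is a track and $\gamma(\cdot\wedge t_0)\notin\Sol$, then finitely many cells cover the points $\gamma(t)$ with $t<T$ in a neighborhood of $t_0$.
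\item[(d)] If $x\in X_S$ is not a rest point, there is a finite union of cells into which every solution from $x$ starts.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $C$ we have $0<H<r/m$ and $\rho(\cdot,z)<r$, so $\overline C\subset U$. Convexity holds because the gates cannot be left. An arc in $U$ from a point of $C$ to itself has duration zero by (i).

(b) The compact set $\gamma^{-1}(\overline R)$ meets finitely many components of $\gamma^{-1}(U)$. In each of them the times in question form an interval.

(c) Take $U,M$ from (iv), a rational $r\in(0,1]$ with $\{\rho(\cdot,\gamma(t_0))\le2r\}\subset U$, and $z,m$ with $g_{z,m}(\gamma(t))\le r/4$ near $t_0$. Then $\{\rho(\cdot,z)\le r\}\subset U$. The set
\[
F=\{y\in U:\ g_{z,m}(y)\le r/2,\ h_U(y)\le M\}
\]
is covered by finitely many cells: for $y\in F$, use the multiple $a$ of $r/(4m)$ with $0<h_U(y)-a\le r/(4m)$.

(d) Apply this construction to one solution from $x$, with $t_0=0$. By (ii) and then (i), every solution from $x$ stays in $F$ up to time $r/(4m)$.
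\end{proof}

For $t_0<T$, the hypothesis of (c) just says that $\gamma(t_0)$ is not a rest point. Hence every non-rest point of $X_S$ lies in a cell, and the times at which a solution is at a rest point form a closed set.

\subsection{Selection inside a cell}

Fix a cell $C$ and a set $\E\subset\Sol$, Borel in the Borel case. A \emph{$(C,\E)$-leg from $x$} is a pair $(w,\tau)$ with
\[
w\in S(x),\qquad \tau\ge0,\qquad w((0,\tau))\subset C,\qquad\theta_\tau w\in\E .
\]
The point $x$ need not lie in $C$. Note that $\tau\le1$. We consider two kinds of classes of legs from $x$.
\begin{description}
\item[L1] The legs for which $w$ starts into each of finitely many prescribed gates (possibly none). These may be gates of any cells whose balls contain $x$.
\item[L2] In the general case only: the legs with $\tau>0$.
\end{description}

\begin{lemma}\label{legs}
There is a linear order on the $(C,\E)$-legs in which every non-empty class {\bf L1} or {\bf L2} has a least element, called its best leg. If $(w,\tau)$ is such a best leg, $0<s\le\tau$ and $w(s)\in C$, then $(\theta_sw,\tau-s)$ is the best of all legs from $w(s)$. In the Borel case, the best leg for a fixed list of gates is a universally measurable function of $x$.
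\end{lemma}

\begin{proof}
Step 1. We define the order. For a leg $(w,\tau)$ and a dyadic $c\in[0,1]$, put
\[
t_c=\inf\big(\{t\in(0,\tau):H(w(t))\le c\}\cup\{\tau\}\big),\qquad y_c=w(t_c).
\]
By Lemma~\ref{gauges}(i),
\begin{equation}\label{lip}
t_1=0,\qquad t_0=\tau,\qquad 0\le t_c-t_{c'}\le c'-c\quad\text{for }c<c'.
\end{equation}
Let $G_{k,l}$ be the union of the sets $\{g_{z,m}\le1/k\}$ with $m2^{1-l}\le1/k$. By Lemma~\ref{gauges}(ii), a solution starting in $G_{k,l}$ has oscillation at most $4/k$ on $[0,2^{1-l}]$. Call a pair $(c,l)$, with $l\in\N$ and $c\in2^{-l}\Z\cap[0,1]$, \emph{$k$-bad} if $y_c\notin G_{k,l}$. By Lemma~\ref{gauges}(iii), $w([0,\tau])\subset G_{k,l}$ for all large $l$. So a leg has finitely many $k$-bad pairs. Number all pairs by an injection $\iota$ into $\N$, and let $n_k$ be the sum of $2^{\iota(c,l)}$ over the $k$-bad pairs.

Let $\mathcal A$ be the countable family consisting of $C$, the sets $\{H>c\}$ and $\{H\le c\}$, the sets $G_{k,l}$, and all gates. Choose codes $e_j$ on $X$ for $\mathcal A$. Choose codes $e_j'$ on $\Omega$ for $\E$ and the sets $\{v:v(q)\in A\}$, where $A\in\mathcal A$ and $q>0$ is rational. The \emph{discrete keys} of a leg are
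\[
e_j(y_c),\qquad e'_j(\theta_\tau w),\qquad n_k,
\]
arranged in one sequence. They are followed by a sequence of \emph{continuous keys}: first $\tau$, and then the integrals $\int_0^\infty e^{-\lambda t}\rho(w(t),z)\,dt$ with $\lambda>0$ rational and $z\in Q$. By uniqueness of the Laplace transform, the keys determine the leg. Order the legs by the first key at which they differ.

\medskip
Step 2. Let $\mathcal L$ be a class {\bf L1} or {\bf L2}. We claim that if $(w_n,\tau_n)\in\mathcal L$ and each discrete key is eventually constant, then a subsequence converges to a leg in $\mathcal L$ whose discrete keys are the eventual values.

Write $t_c^n$ and $y_c^n$ for the data of the $n$-th leg. By the choice of codes, $y_c^n\to y_c^*$ and $\theta_{\tau_n}w_n\to v\in\E$. Fix $k$. For large $n$ the set of $k$-bad pairs is a fixed finite set. So there is one $l$ such that $y_c^n\in G_{k,l}$ for all $c\in2^{-l}\Z\cap[0,1]$ and all large $n$. The corresponding times $t_c^n$ cut $[0,\tau_n]$ into intervals of length at most $2^{-l}$, and $w_n$ oscillates by at most $4/k$ on each $[t_c^n,t_c^n+2^{1-l}]$. Since $k$ is arbitrary and the $y_c^n$ converge, the paths $w_n(\cdot\wedge\tau_n)$ are equicontinuous and the union of their ranges is totally bounded.

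By the Arzel\`a--Ascoli theorem we may assume that these paths converge, that $\tau_n\to\tau$, and that $t_c^n\to t_c^*$ for every $c$. Then $w_n\to w$ in $\Omega$, where $\theta_\tau w=v$ and $w(t_c^*)=y_c^*$. By {\bf S1a}, $w\in S(x)$. By \eqref{lip}, the $t_c^*$ are dense in $[0,\tau]$. Using the codes at the times $t_c^*$ and $\tau+q$, we obtain:
\begin{quote}
$(*)$ If $A\in\mathcal A$ and each compact subinterval of an open interval $I$ is mapped into $A$ by $w_n$ for large $n$, then $w(t)\in A$ for a dense set of $t\in I$.
\end{quote}
Apply $(*)$ to $C$ and $(0,\tau)$. By convexity, $w((0,\tau))\subset C$, so $(w,\tau)$ is a leg. Apply it next to $\{H>c\}$ on $(0,t_c^*)$ and to $\{H\le c\}$ on $(t_c^*,\tau)$. Since $H\circ w$ decreases on $(0,\tau)$, the time $t_c$ of the limit leg is $t_c^*$. Hence this leg has the asserted discrete keys.

It remains to see that $(w,\tau)\in\mathcal L$. For {\bf L1}, property {\bf S1b} gives $\delta>0$ such that all solutions from $x$ stay in the relevant balls on $[0,\delta]$. Then $w_n((0,\delta))$ lies in each prescribed gate, and by $(*)$ the path $w$ starts into these gates. For {\bf L2}, we have $\theta_{\tau_n}w_n=v$ for large $n$. If $\tau=0$, then $w_n(\tau_n)=x$ with $\tau_n>0$, contrary to Lemma~\ref{cells}(a).

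\medskip
Step 3. Minimize the discrete keys one after another. Their values are well-ordered, so this gives non-empty sets $\mathcal L\supset\mathcal L_1\supset\mathcal L_2\supset\cdots$. By Step 2, $\bigcap_j\mathcal L_j$ is non-empty and compact. Successive minimization of the continuous keys on this set gives the best leg.

Let $(w,\tau)$ be best, let $0<s\le\tau$ with $y=w(s)\in C$, and let $(v,\sigma)$ be any leg from $y$. The spliced leg $(w\bowtie_sv,s+\sigma)$ belongs to $\mathcal L$. If $H(y)>c$, its point $y_c$ is that of $(v,\sigma)$. If $H(y)\le c$, its point $y_c$ does not depend on $(v,\sigma)$, and the point $y_c$ of $(v,\sigma)$ is always $y$. It follows that every key compares two legs from $y$ in the same way as it compares the two spliced legs; for $n_k$, $\tau$ and the integrals we use additivity. So $(\theta_sw,\tau-s)$ is the best leg from $y$.

In the Borel case, convexity and monotonicity allow us to define the class and the times $t_c$ using rational times only. So $x\mapsto\mathcal L$ has a Borel graph, and the keys are real-valued Borel functions. Fix $\mu$. By {\bf D3} and induction, each successive minimum is a $\Sigma_\mu$-measurable function of $x$, and the sets of minimizers have a graph in $\Sigma_\mu\otimes\mathcal B_{\Omega\times\R}$. The same is then true of the graph of the best leg, which is therefore $\Sigma_\mu$-measurable.
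\end{proof}

Both parts of the theorem are obtained by joining legs. Suppose that each non-rest point $x\in X_S$ is assigned a \emph{move}: a solution $w_x\in S(x)$, to be followed for a time $\ell(x)\in(0,\infty]$. Call the moves \emph{coherent} if, for $0<s<\ell(x)$, the point $y=w_x(s)$ is not a rest point and
\[
w_y=\theta_sw_x,\qquad \ell(y)=\ell(x)-s .
\]
Starting at $x$, perform the moves one after another, and stay forever at a rest point if one is reached. If this fills $[0,\infty)$, it defines a solution $\U(\cdot,x)$. Otherwise infinitely many moves fill a bounded interval $[0,T)$, and we must show that the path, continued by a constant, is a solution $\U(\cdot,x)$. The constant is then a rest point. Once this is done for every $x$, coherence gives \eqref{sg}.

\subsection{Proof of Theorem \ref{main}(a)}

Here we work in the general case.

\medskip
Step 1. Call an arc \emph{active} if it contains no rest point. A \emph{loop} is an active arc with positive duration and equal ends. A point \emph{reaches} a set if an active arc leads from it to the set. A \emph{target} is a set of one of two forms:
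\begin{itemize}
\item[--] a single point $\{p\}$ lying on a loop;
\item[--] a \emph{trunk} $\gamma([0,T))$ containing no point of any loop, where $\gamma$ is a solution and $T\in(0,\infty]$ is the first time it is at a rest point. We fix one such $\gamma$ for each trunk. It is injective on $[0,T)$.
\end{itemize}
Every non-rest point of $X_S$ reaches a target along any of its solutions. Well-order the targets. Fix a target $\Gamma$, and let $Y$ be the set of points for which $\Gamma$ is the least target they reach. If an active arc leads from a point of $Y$ to a point $y$ that reaches $\Gamma$, then $y\in Y$. We define the moves on each such set $Y$ separately.

If $\Gamma$ is a trunk, the move from $\gamma(s)\in Y\cap\Gamma$ is $\theta_s\gamma$, with $\ell=T-s$, and we put $Y'=Y\setminus\Gamma$. If $\Gamma=\{p\}$, we put $Y'=Y$.

Every solution $w$ from a point $x\in Y'$ starts into $X\setminus\Gamma$. For $\Gamma=\{p\}$ this follows from continuity if $x\ne p$, and from Lemma~\ref{cells}(a) if $x=p$. For a trunk, suppose that $w(t_n)=\gamma(s_n)$ with $t_n\downarrow0$ and $w$ active on $[0,t_1]$. Then $s_n\le s_1$, since otherwise $\gamma(s_1)$ lies on a loop. So $x\in\gamma([0,s_1])$, a contradiction.

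\medskip
Step 2. List the cells as $C_1,C_2,\dots$, each infinitely often. Put $O_0=\Gamma$ and
\begin{align*}
\E_k&=\{v\in\Sol:\ v(0)\in O_{k-1},\ \text{or $v(0)\in C_k$ and $v$ starts into $O_{k-1}$}\},\\
R_k&=\{y\in C_k:\ \text{there is a $(C_k,\E_k)$-leg from $y$}\},\\
O_k&=O_{k-1}\cup R_k,\qquad P_k=O_k\setminus O_{k-1}.
\end{align*}
By induction, every point of $O_k$ reaches $\Gamma$. A $(C_k,\E_k)$-leg satisfies $w((0,\tau))\subset R_k$ and $w(\tau)\in O_k$. The set $R_k$ is convex in the ball of $C_k$. By Lemma~\ref{cells}(b) and Step 1, a solution from $Y'$ that starts into $O_k$ therefore starts into one of $P_1,\dots,P_k$.

Every active arc ending in $\Gamma$ lies in some $O_k$. Indeed, by Lemma~\ref{cells}(b,c), its time interval splits into finitely many points and open intervals, each mapped into a cell. Treat these from right to left, each time using a later occurrence of the cell in the list.

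\medskip
Step 3. For $x\in Y'$ we choose an index $j$ and a leg $(w,\tau)$ as follows.

If $x\in P_k$ and the best $(C_k,\E_k)$-leg from $x$ has $\tau>0$ and starts into $P_k$, take this leg and $j=k$.

Otherwise, let $j$ be the least index such that some solution from $x$ starts into $O_j$. It exists by Step 2, and $j\ge1$. If $x\in P_k$, then $j<k$, because the rejected best leg starts into $O_{k-1}$. Every solution from $x$ that starts into $O_j$ starts into $P_j\subset R_j$. So there are $(C_j,\E_j)$-legs from $x$ with $\tau>0$, and all of them start into $P_j$. Take the best one.

In both cases put $w_x=w$ and
\[
\ell(x)=\tau\wedge\inf\{t>0:w(t)\notin P_j\}>0 .
\]
The move stays in $Y\cap O_j$, and the moves are coherent by Lemma~\ref{legs}.

Let $y$ be the end point of this move. Either $y\in O_{j-1}$, or $y\in P_j$. In the latter case the best $(C_j,\E_j)$-leg from $y$ is the remainder of $(w,\tau)$, which has duration zero or does not start into $P_j$. Thus either $y\in\Gamma$, or the next move has a smaller index. Consequently $\Gamma$ is reached after finitely many moves. On a trunk, the path then follows $\gamma$ forever or up to a rest point. If $\Gamma=\{p\}$, it returns to $p$ after finitely many moves and is periodic from then on. In all cases $[0,\infty)$ is filled. \qed

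\subsection{Proof of Theorem \ref{main}(b)}

Now we work in the Borel case. List the cells as $C_1,C_2,\dots$, with balls $U_1,U_2,\dots$, and this time put
\[
P_i=C_i\setminus\bigcup_{j<i}C_j,\qquad \E_i=\{v\in\Sol:\ v\text{ does not start into }C_i\}.
\]
The sets $\E_i$ are Borel by Lemma~\ref{cells}(b). By convexity, every solution $w$ is a $(C_i,\E_i)$-leg for exactly one $\tau$, namely $\inf\{t>0:w(t)\notin C_i\}$.

\medskip
Step 1. Let $x\in X_S\cap P_i$, and let $w^0$ be the best $(C_i,\E_i)$-leg from $x$. If $w^0$ starts into $P_i$, put $w_x=w^0$ and $i'=i$.

Otherwise call $x$ a \emph{corner}. By Lemma~\ref{cells}(d), there is a least $n\ge i$ such that all solutions from $x$ start into $C_1\cup\dots\cup C_n$. Consider the gates of the cells $C_j$ with $j\le n$ and $x\in U_j$. For $w\in S(x)$, let $\mathcal G(w)$ be the set of those gates into which $w$ starts. For small $t>0$, the point $w(t)$ lies in none of the other gates considered, and in no $C_j$ with $j\le n$ and $x\notin U_j$. So $\mathcal G(w)$ determines a set $P_{i'}$ into which $w$ starts.

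Among the sets $\mathcal G(w)\supset\mathcal G(w^0)$, choose a maximal one, $\mathcal G$, the first in a fixed order. Let $P_{i'}$ correspond to it. Define $w_x$ as the best $(C_{i'},\E_{i'})$-leg from $x$ among those that start into all gates of $\mathcal G$. By maximality $\mathcal G(w_x)=\mathcal G$, so $w_x$ starts into $P_{i'}$.

At a corner, $w^0$ at once leaves $C_i$ or enters a cell of smaller index. Therefore:
\begin{quote}
$(**)$ If $x\in P_i$ is a corner, there are $j\le i$ and a gate $G$ of $C_j$ such that $x\in\overline{C_j}\setminus G$ and $w_x$ starts into $G$.
\end{quote}
In both cases put $\ell(x)=\inf\{t>0:w_x(t)\notin P_{i'}\}$. This is positive and does not exceed the duration of the leg. The moves are coherent by Lemma~\ref{legs}.

\medskip
Step 2. Suppose that infinitely many moves, starting at $x_0,x_1,\dots$, fill a bounded interval $[0,T)$. By {\bf S1c}, they extend to a track $\gamma$ on $[0,T]$. Assume that $\gamma(\cdot\wedge T)\notin\Sol$. By Lemma~\ref{cells}(b,c), $\gamma(t)$ lies in a single $P_i$ for all $t<T$ near $T$.

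For large $k$, the move from $x_k$ is then part of a best $(C_i,\E_i)$-leg, and it ends at $x_{k+1}\in P_i$. By Lemma~\ref{legs}, the remainder of this leg is the best leg from $x_{k+1}$. By the definition of $\ell(x_k)$, it does not start into $P_i$. So $x_{k+1}$ is a corner.

The same $j$ and $G$ occur in $(**)$ for infinitely many of these corners. Thus $\gamma(T)\in\overline{C_j}\subset U_j$. Near $T$ the track stays in $U_j$, and yet it enters and leaves $G$ infinitely often. This is impossible. Hence $\gamma(\cdot\wedge T)$ is a solution, and the moves define a semiflow selection.

\medskip
Step 3. The set of rest points is Borel, and $X_S$ is analytic. By Lemma~\ref{cells}(b), starting into a Boolean combination of finitely many cells is a Borel property of a solution. So the conditions that define $n$ are coanalytic in $x$, and the condition that a given set of gates occurs as some $\mathcal G(w)$ is analytic. With Lemma~\ref{legs}, this shows that $x\mapsto w_x$ is universally measurable. So is $\ell$, since the set of paths that leave $P_{i'}$ at some time in $(0,q)$ is analytic. By composition, the path stopped after $k$ moves depends universally measurably on $x$. These paths converge pointwise to $\U(\cdot,x)$, and the evaluation maps generate the Borel $\sigma$-algebra of $\Omega$. \qed

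\begin{remark}
Assumption {\bf S1a} cannot be dropped. The $1$-Lipschitz paths in $[0,1]$ with lower limit $0$ and upper limit $1$ have all the other properties. But a continuous orbit of a semiflow on an interval is injective or eventually constant, so it converges.
\end{remark}

\section{Closed funnels without a semiflow}\label{sec:counter}

Recall that $S$ is \emph{weakly measurable} if $\{x:S(x)\cap O\neq\emptyset\}$ is Borel for every open $O\subset\Omega$. For closed funnels this implies {\bf S2a}. For compact funnels it is equivalent to {\bf S2}.

\begin{theorem}\label{counter}
On a compact box $X\subset\R^3$ there is a weakly measurable map $S$ with non-empty values that satisfies {\bf S1a}, {\bf S1c}, {\bf S3} and {\bf S4}, and has no semiflow selection, measurable or not.
\end{theorem}

The solutions will run along a countable graph whose levels accumulate at the initial time. A semiflow has to choose one outgoing edge at each vertex. We show that every such choice leaves some initial point without a trajectory.

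\subsection{Notation}

\begin{itemize}
\item[--] $V_0$ consists of one vertex, of position $0$. A vertex $v\in V_{n+1}$, of \emph{level} $n+1$, is any triple consisting of a \emph{position} $b(v)\in\Q\cap[0,1]$, a \emph{label} in $\N$, and a set of one or two \emph{successors} in $V_n$.
\item[--] The \emph{descendants} of $v$ are $v$, its successors, their successors, and so on. For $K\subset V_L$, let $\langle K\rangle$ be the set of vertices of level at least $L$ all of whose descendants of level $L$ lie in $K$.
\item[--] A \emph{ray} is a sequence $p_n\in V_n$, $n\ge0$, in which $p_n$ is a successor of $p_{n+1}$. The set of all descendants of its vertices is $\Delta(p)$.
\item[--] A \emph{rule} $f$ chooses a successor of each vertex of positive level. The \emph{$f$-path} of $v$ is $v,f(v),f(f(v)),\dots$. An \emph{$f$-ray} is a ray $q$ with $f(q_{n+1})=q_n$ for all $n$.
\item[--] A \emph{$b$-extension} of $u$ is $u$ itself, or a vertex of position $b$ whose only successor is a $b$-extension of $u$.
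\item[--] Let $n$ exceed the levels of $u$ and $v$. Extend $u$ and $v$ to level $n-1$ by vertices of position $b$ and label $0$. The \emph{join} $u\vee_{b,n}v$ is the vertex of position $b$ and label $0$ whose successors are these two extensions. The rule \emph{prefers $u$ to $v$ at $(b,n)$} if it chooses the extension of $u$.
\end{itemize}

\subsection{A combinatorial lemma}

\begin{lemma}\label{comb}
For every rule $f$ there is a ray $p$ whose positions converge to a number $\beta$, such that no $f$-ray in $\Delta(p)$ has positions converging to $\beta$. The ray can be chosen as a Borel function of $f$.
\end{lemma}

\begin{proof}
Step 1. Let $a\in\{0,1\}$ and $\emptyset\ne K\subset V_L$. We either find the required ray, or find $L'\ge L$, $K'\subset\langle K\rangle\cap V_{L'}$ and $c\in K'$ with two properties.
\begin{itemize}
\item[(A)] $K'$ contains all $(1-a)$-extensions of level $L'$ of the vertices of $K$.
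\item[(B)] Let $u$ be an $a$-extension of $c$, and let the $f$-path of $v\in\langle K'\rangle$ visit position $1-a$ at a level greater than $L'$. Then $f$ prefers $u$ to $v$ at every $(a,n)$.
\end{itemize}
Start with $L_0=L$, $K_0=K$ and any $c_0\in K$. If (B) fails for $(L_j,K_j,c_j)$, with witnesses $u,v,n$, put $L_{j+1}=n$ and $c_{j+1}=u\vee_{a,n}v$. Let $K_{j+1}$ consist of the vertices of $\langle K_j\rangle\cap V_n$ whose $f$-paths visit position $1-a$ at a level greater than $L_j$. Then $c_{j+1}\in K_{j+1}$, and (A) is preserved.

If this process never ends, the $c_j$ lie on a ray $p$ whose positions are eventually $a$. All vertices of level $L_j$ in $\Delta(p)$ belong to $K_j$. So every $f$-ray in $\Delta(p)$ visits position $1-a$ infinitely often, and $p$ is the required ray.

\medskip
Step 2. Apply Step 1 to $V_0$ with $a=0$, and then to the resulting set $K'$ with $a=1$. We may assume that both processes end, with vertices $c^0$ and $c^1$. Fix a level $m$ greater than that of $c^1$. Let $A_a$ be the set of $a$-extensions of $c^a$ of level $m$. The sets $A_0$ and $A_1$ are disjoint, and they are infinite because of the labels.

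From now on we use only vertices in $\langle A_0\cup A_1\rangle$. The \emph{root} of such a vertex is the vertex of level $m$ on its $f$-path. Its \emph{type} is $a$ if its root lies in $A_a$. By (A), these vertices are admissible in both instances of (B). Hence, for $a=0,1$,
\begin{equation}\label{ends}
\text{$f$ prefers each $u\in A_a$ to each $v$ of type $1-a$ at every $(a,n)$.}
\end{equation}

A \emph{fan} is an infinite set of vertices of type $0$, all of one level, with distinct roots. A \emph{ban} is a pair $(F,L)$, where $F$ is a finite set of roots and $L>m$ is a level. A vertex \emph{obeys} it if neither the vertex nor any of its descendants of level at least $L$ has its root in $F$. For a finite set $\Ban$ of bans, let $[\Ban]$ be the set of vertices that obey them all. It is closed under joins. A ban of level greater than that of a fan is obeyed by all but finitely many members of the fan.

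A fan is \emph{safe at $b$ under $\Ban$} if it lies in $[\Ban]$ and $f$ prefers each of its members to each vertex of type $1$ in $[\Ban]$ at every $(b,n)$.

\medskip
Step 3. Enumerate the roots. We construct nested intervals $[b_j,b'_j]$ of length $2^{-j}$, increasing finite sets of bans $\Ban_j$, increasing levels $L_j$, and fans $T_j\subset[\Ban_j]$ of level less than $L_j$. Call a finite set of bans \emph{$j$-admissible} if it is obtained from $\Ban_j$ by adding bans of levels at least $L_j$ (possibly none). We require:
\begin{itemize}
\item[(I)] some fan is safe at $b_j$ under $\Ban_j$;
\item[(II)] no fan is safe at $b_j'$ under any $j$-admissible set.
\end{itemize}
Start with $[0,1]$, $\Ban_0=\emptyset$, $L_0=m+1$ and $T_0=A_0$. Both (I) and (II) follow from \eqref{ends}, since any finite set of bans is obeyed by some member of $A_1$.

Given stage $j$, suppose that some fan is safe at the midpoint of the interval under a $j$-admissible set $\Ban$. Then take this $\Ban$ and the right half of the interval. Otherwise take $\Ban=\Ban_j$ and the left half. Call the chosen half $[b,b']=[b_{j+1},b'_{j+1}]$. In both cases some fan $B$ is safe at $b$ under $\Ban$, and no fan is safe at $b'$ under any $j$-admissible set.

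In particular, the fan $T_j\cap[\Ban]$ is not safe at $b'$. So it has a member $u_j$ such that some join $s=u_j\vee_{b',n}v$, with $v\in[\Ban]$, has type $1$. Fix $n'$ greater than the levels of $s$ and $B$. Since $B$ is safe at $b$,
\[
T'=\{u\vee_{b,n'}s:\ u\in B\}
\]
is a fan in $[\Ban]$. Take $L_{j+1}>\max(n',L_j)$. Obtain $\Ban_{j+1}$ by adding to $\Ban$ the ban of level $L_{j+1}$ on the first $j+1$ roots. Put $T_{j+1}=T'\cap[\Ban_{j+1}]$. Then (II) holds at stage $j+1$, and the fan $B\cap[\Ban_{j+1}]$ gives (I).

A chain of successors leads from $u_{j+1}\in T_{j+1}$ through $s$ to $u_j$. Its positions above $u_j$ lie in $[b_{j+1},b'_{j+1}]$. So the $u_j$ lie on a ray $p$ with convergent positions. Because of the bans, the vertices of $\Delta(p)$ with a given root have bounded levels. Along an $f$-ray the root is constant. Hence $\Delta(p)$ contains no $f$-ray.

\medskip
Finally, make each choice above the first possible one in a fixed enumeration. For a safe fan, take the least possible level, and then the first suitable vertex for each root that has one. All conditions involve only quantifiers over countable sets. Therefore $p$ is a Borel function of $f$.
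\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Step 1. A \emph{node} of level $n$ is a pair $(v,s)\in V_n\times\{0,1\}^n$. Its successors are the nodes $(v',s|_{n-1})$, where $v'$ is a successor of $v$. Put $\kappa(s)=\sum_i2s_i3^{-i}$ for finite or infinite $s$. Place the nodes at distinct points $(2^{-n},\xi)\in\R\times\R^2$, with $\xi$ within $2^{-n}$ of $(b(v),\kappa(s))$.

Join each node of level $n\ge1$ to each of its successors by an \emph{edge}, the graph of a piecewise linear map $[2^{-n},2^{1-n}]\to\R^2$ that stays within $2^{-n}$ of the affine map with the same ends. We arrange that distinct edges meet only at common end nodes, and that the maps of distinct edges over this interval are at uniform distance at least $2^{-n-2}$.

To do so, construct the countably many edges over the interval one at a time. Give the new edge a swing of size $2^{-n}$ on a subinterval so short that each earlier edge varies there by less than $2^{-n-2}$. Then move its corners slightly into general position. In $\R^3$ this removes the unwanted intersections with the finitely many earlier edges. The whole graph lies in $X=[0,1]\times[-2,3]^2$.

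\medskip
Step 2. The ways of choosing one successor at every node form a Cantor space. Let $\sigma\mapsto F^\sigma$ be a continuous map of $\{0,1\}^{\N}$ onto it. Restricting $F^\sigma$ to the nodes $(v,\sigma|_n)$ gives a rule $f^\sigma$. Let $p^\sigma$ and $\beta^\sigma$ be given by Lemma~\ref{comb} for this rule, and put
\[
x_\sigma=(0,\beta^\sigma,\kappa(\sigma)).
\]
These points are distinct and form a Borel set.

Paths along the graph will increase the first coordinate at unit speed, and stop forever at the node of level $0$. For $x$ on the graph, let $S(x)$ be the finite set of such paths from $x$. A ray $q$ with $b(q_n)\to\beta^\sigma$ defines a continuous path from $x_\sigma$ through the nodes $(q_n,\sigma|_n)$. Let $S(x_\sigma)$ be the closure of the set of paths defined by the rays that agree with $p^\sigma$ at all large levels. At every other point of $X$, let $S(x)$ consist of the constant path.

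The edges over each interval are uniformly separated. So a convergent sequence of these paths from $x_\sigma$ is eventually constant on each $[2^{-n},\infty)$. Hence every member of $S(x_\sigma)$ is defined by a ray in $\Delta(p^\sigma)$, and by continuity at $t=0$ the positions of this ray tend to $\beta^\sigma$. The same observation shows that {\bf S4} survives the passage to the closure. Properties {\bf S1a} and {\bf S3} are clear. Property {\bf S1c} holds because just before any $T>0$ a path follows a single edge or is constant. The map $S$ is weakly measurable, since it is the pointwise closure of countably many Borel selections.

\medskip
Step 3. Suppose that $\U$ is a semiflow selection. The first edge it takes from each node defines a choice of successors, which equals $F^\sigma$ for some $\sigma$. By \eqref{sg}, the path $\U(\cdot,x_\sigma)$ is defined by an $f^\sigma$-ray. This ray lies in $\Delta(p^\sigma)$ and its positions tend to $\beta^\sigma$, contrary to Lemma~\ref{comb}. \qed

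\section{Examples}\label{sec:ex}

\subsection{ODEs and semilinear equations in Banach spaces}

Let $X$ be a separable Banach space, let $A$ generate a strongly continuous semigroup on $X$, and let $f:X\to X$ be continuous. The case $A=0$ is included. Let $S(x)$ be the set of global mild solutions of $\dot w=Aw+f(w)$, that is, of $w\in\Omega$ with
\[
w(t)=e^{tA}x+\int_0^te^{(t-s)A}f(w(s))\,ds,\qquad t\ge0.
\]

\begin{theorem}
On the set of all initial data that admit a global mild solution, there is a semiflow of global mild solutions. If $\|f(x)\|\le c\,(1+\|x\|)$, it can be chosen universally measurable.
\end{theorem}

\begin{proof}
Properties {\bf S3} and {\bf S4} follow from the formula. If $w_n\to w$ in $\Omega$, then $f(w_n)\to f(w)$ locally uniformly, so $\Sol$ is closed. Let $\|e^{tA}\|\le N$ for $t\le1$, and let $\|f\|\le M$ on a ball around $y$. As long as $t\le1$ and a solution stays in this ball,
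\[
\|w(t)-y\|\le N\|w(0)-y\|+\|e^{tA}y-y\|+NMt .
\]
This gives {\bf S1b}. Under the growth bound, Gronwall's inequality bounds $f(\gamma(t))$ on $[0,T)$, and the formula gives {\bf S1c}. Apply Theorem~\ref{main}.
\end{proof}

The application to ODEs in \cite{CK} assumes that $X=\R^d$ and that all solutions are global. In infinite dimensions even very simple funnels are not compact. For $\dot w=w/\sqrt{\|w\|}$ in $\ell^2$, the funnel at $0$ contains $t^2e/4$ for every unit vector $e$.

\subsection{On measurability}\label{sec:borel}

In Theorem~\ref{main}(b), ``universally measurable'' cannot be replaced by ``Borel''. There is a closed set $F\subset\N^\N\times\N^\N$ that projects onto the first factor and contains the graph of no Borel function \cite[18.17]{Ke}. Let $\iota$ be a closed embedding of $\N^\N$ into the unit sphere of $\ell^2$. In $X=\N^\N\times\ell^2$ take as solutions the paths
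\[
t\mapsto\big(\alpha,(s+t)\,\iota(\beta)\big),\qquad(\alpha,\beta)\in F,\quad s\ge0 .
\]
They form a closed, equicontinuous set satisfying {\bf S3} and {\bf S4}. A Borel selection, evaluated at $t=1$ and $x=(\alpha,0)$, would give a Borel function with graph in $F$.

\subsection{The Euler equations}

Let $X$ be the space of divergence-free fields in $L^2(\R^d;\R^d)$, $d\ge2$, with the norm topology. Let $\Sol$ consist of the paths $w\in\Omega$ for which $\|w(t)\|$ is non-increasing and
\begin{equation}\label{euler}
(w(t)-w(0),\psi)=\int_0^t\!\!\int_{\R^d}w\otimes w:\nabla\psi\,dx\,ds
\end{equation}
for all $t\ge0$ and all divergence-free $\psi\in C_c^\infty$. One initial datum can have infinitely many such solutions, even with constant energy \cite{DS}.

\begin{theorem}
On the set of all data that admit a global, strongly continuous weak solution of the incompressible Euler equations with non-increasing energy, there is a semiflow of such solutions. The same holds for solutions with constant energy.
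\end{theorem}

\begin{proof}
In both cases $\Sol$ is closed and satisfies {\bf S3} and {\bf S4}. Let $w_n(s_n)\to y$ and $0\le t_n-s_n\to0$. The norms $\|w_n(t)\|$, $t\ge s_n$, are uniformly bounded, so \eqref{euler} shows that $w_n(t_n)\to y$ weakly. Since $\limsup\|w_n(t_n)\|\le\|y\|$, the convergence is strong. This is {\bf S1b}, and Theorem~\ref{main}(a) applies.
\end{proof}

Here the state is the velocity alone, the trajectories are weak solutions without defect measures, and \eqref{sg} holds at all times. We do not claim that such solutions exist for every datum, or that this semiflow is measurable.

\end{document}
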